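\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{paralist,url,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{mainthm}{Main Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\operatorname{link}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\rb}{\tilde\beta}

\begin{document}
\title{Tight complexes in 4-space are stably perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adiprasito and Benedetti showed that tight complexes in $\R^3$ and tight $3$-manifolds admit perfect discrete Morse functions. We extend both results by one dimension: Tight complexes in $\R^4$ and tight $4$-manifolds become perfect after taking the product with a $3$-cube and subdividing. For tight manifolds in $\R^4$, subdividing is enough. On the other hand, we construct a tight complex in $\R^4$ with no perfect subdivision, and we show that in dimension five both results fail even up to homotopy. Our examples answer a question of Adiprasito and Benedetti negatively in every dimension $d\ge4$.
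\end{abstract}

\section{Introduction}
We study the range of dimensions in which a geometric hypothesis, tightness, forces a combinatorial conclusion, perfection.

\textsc{Tightness} asks that no halfspace see more homology than the whole complex does. A complex linearly embedded in $\R^k$ is ``tight'' if the homology of its intersection with any generic halfspace injects into its own homology; see K\"uhnel~\cite{Kuehnel}. (Coefficients are in $\Z_2$ unless stated otherwise. Our positive results hold over any field.) The acyclic tight complexes are the convex ones.

\textsc{Perfection} is the case of equality in the discrete Morse inequalities. By Forman's theory~\cite{Forman}, a discrete Morse function with $c_i$ critical $i$-faces yields a homotopy equivalent CW complex with $c_i$ cells of dimension $i$. A complex is ``perfect'' if one can make each $c_i$ equal to the Betti number $\beta_i$. The acyclic perfect complexes are the collapsible ones.

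\textsc{Stable perfection} allows some extra room. With $I=[-1,1]$, we call $C$ ``stably perfect'' if some product $C\times I^q$ has a perfect subdivision. This still restricts the topology of $C$. For instance, the exterior of a nontrivial knot is not stably perfect, since it has the homology of a circle but not its homotopy type.

\medskip
Chillingworth's theorem~\cite{CHIL} on the collapsibility of convex $3$-balls was generalized in 2012 as follows.

\begin{theorem}[Adiprasito--Benedetti~\cite{ABtight}]\label{thm:AB}
If $C$ is a tight complex in $\R^3$, or a tight $3$-manifold in any $\R^k$, then $C$ is perfect.
\end{theorem}

The same paper asks whether $d-2$ barycentric subdivisions suffice to make any tight $d$-manifold perfect~\cite[Question~1]{ABtight}. The closest higher-dimensional results we know of concern situations in which no homology is created. Adiprasito and Benedetti proved that the barycentric subdivision of a convex complex is collapsible~\cite{ABconvex}. They also proved that a contractible complex becomes collapsible when multiplied by a suitable cube~\cite{ABproducts}, strengthening work of Dierker~\cite{Dierker} and Lickorish. Grunert, K\"uhnel and Rote~\cite{GKR} showed that homologically regular points of a PL function on a $4$-manifold are regular in the strong PL sense.

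We treat the next dimension for arbitrary topology.

\begin{mainthm}[Theorems~\ref{thm:manifold} \& \ref{thm:stable}]\label{main:positive}
Let $C$ be a tight complex in $\R^4$, or a tight $4$-manifold in any $\R^k$. Then $\sd^m(C\times I^3)$ is perfect for all large $m$. If $C$ is a tight manifold in $\R^4$, then $\sd^mC$ is perfect for all large $m$.
\end{mainthm}

The proof of Theorem~\ref{thm:AB} rests on the perfection of subcomplexes of $S^2$. Knot exteriors show that this has no analogue in $S^3$. However, it is enough that the \emph{cone} over such a subcomplex be perfect relative to its base, and we obtain a stable form of this from Fox's re-embedding theorem. Along the way, we note that in Theorem~\ref{thm:AB} itself ``perfect'' can be strengthened to ``semi-nonevasive'' ({\bf Proposition~\ref{prop:semi}}).

Neither half of Theorem~\ref{thm:AB} holds verbatim in dimension four.

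\begin{mainthm}[Theorems~\ref{thm:R4} \& \ref{thm:knots}]\label{main:four}
Some tight $3$-complex in $\R^4$ has no perfect subdivision. For every $m$, there is a tight closed $4$-manifold $M$ such that $\sd^mM$ is not perfect.
\end{mainthm}

Non-perfect complexes in $\R^4$ that are tight with respect to \emph{one} direction appear in~\cite[Section~4]{ABtight}. The difficulty here is to control all directions at once.

Finally, neither dimension in the first claim of Main Theorem~\ref{main:positive} can be raised.

\begin{mainthm}[Theorems~\ref{thm:R5} \& \ref{thm:five}]\label{main:five}
There are a tight $3$-complex in $\R^5$ and, for each $d\ge5$, a tight closed $d$-manifold, that are not homotopy equivalent to any perfect complex.
\end{mainthm}

Thus tightness implies perfection exactly up to dimension $3$, and stable perfection exactly up to dimension $4$. This holds both for the ambient dimension of a complex and for the dimension of a manifold. In particular, the answer to~\cite[Question~1]{ABtight} is negative for all $d\ge4$. We do not know whether the cube can be omitted for all tight $4$-manifolds; see Section~\ref{sec:high}.

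\section{Main Results}\label{sec:main}
In this section we prove Main Theorem~\ref{main:positive}, first for manifolds in $\R^4$ ({\bf Theorem~\ref{thm:manifold}}) and then in general ({\bf Theorem~\ref{thm:stable}}). Manifolds are compact and PL, and may have boundary. For regular neighborhoods and PL collapses we refer to~\cite{RS}. We write $K[W]$ for the subcomplex of $K$ induced by a vertex set $W$, and $\rb_i$ for reduced Betti numbers, with $\rb_{-1}(\emptyset)=1$.

Let $C\subset\R^k$ be a simplicial complex, or more generally a complex of simple polytopes. A linear function $f$ is \emph{generic} if it separates the vertices. List them as $v_1,\dots,v_n$ by increasing value of $f$, and let $C_j$ consist of the faces with all vertices among $v_1,\dots,v_j$. The \emph{lower link} of $v_j$ is $P_j=\Lk(v_j,C_j)$. For $f(v_j)<c<f(v_{j+1})$, the set $|C|\cap\{f\le c\}$ collapses onto $C_j$: Remove each truncated face together with its facet at level $c$, in order of decreasing dimension.

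Accordingly, we call $C$ \emph{$f$-tight} if all maps $H_*(C_j)\to H_*(C)$ are injective. Tight means $f$-tight for all generic $f$, a property that depends only on the set $|C|$. Since $H_i(C_j,C_{j-1})\cong\tilde H_{i-1}(P_j)$, the long exact sequences show that $C$ is $f$-tight if and only if
\begin{equation}\label{eq:tight}
\beta_i(C)=\sum_j\rb_{i-1}(P_j)\qquad\text{for all }i.
\end{equation}

We begin in dimension three. A simplicial complex $C$ is \emph{semi-nonevasive} if it is empty, or a point, or has a vertex $v$ such that $\Lk(v,C)$ and $C-v$ are semi-nonevasive and the inclusion $\Lk(v,C)\to C-v$ is zero in reduced homology. Such complexes are perfect, and the acyclic ones are non-evasive; see Jonsson~\cite{Jonsson}. The following refinement of the argument of~\cite{ABtight} therefore contains both Theorem~\ref{thm:AB} and the non-evasiveness of convex $3$-balls proved there.

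\begin{proposition}\label{prop:semi}
Every $f$-tight simplicial complex in $\R^3$, and every $f$-tight simplicial $3$-manifold, is semi-nonevasive.
\end{proposition}

\begin{proof}
By $f$-tightness, each inclusion $P_j\to C_{j-1}$ with $j\ge2$ is zero in reduced homology. So it suffices to show that any complex $P$ that PL embeds in $S^2$ is semi-nonevasive. We induct on the number of vertices, and need only find a vertex $v$ for which $\Lk(v,P)\to P-v$ is zero in reduced homology.

If $P$ is the whole sphere, any vertex will do. An isolated vertex will also do. Otherwise, let $B$ be the subcomplex spanned by a block of the graph of $P$ that contains at most one cut vertex. If $B$ has triangles, the mod $2$ boundary of their sum is a nonzero cycle, so at least three vertices of $B$ lie on edges contained in exactly one triangle. Choose a non-cut vertex $v$ among these, or among all vertices of $B$ if $B$ has no triangles. Then $\Lk(v,P)$ is a forest contained in one component of $P-v$.
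\end{proof}

In dimension four it is convenient to work with polyhedra. Let $X=Y\cup B$, where $B$ is a PL $i$-ball. We say that $X$ arises from $Y$ by an \emph{expansion} if $Y\cap B$ is an $(i-1)$-ball in $\partial B$, and by attaching an \emph{$i$-cell} if $Y\cap B=\partial B$. A polyhedron is \emph{built from $Y$ with $c_i$ $i$-cells} if it arises from $Y$ by finitely many such steps, in any order, where for each $i$ exactly $c_i$ steps attach an $i$-cell. Attaching an $i$-handle amounts to one $i$-cell and some expansions.

\begin{lemma}\label{lem:built}
If $|C|$ is built from $\emptyset$ with $c_i$ $i$-cells, then for all large $m$ the complex $\sd^mC$ has a discrete Morse function with $c_i$ critical $i$-faces for each $i$.
\end{lemma}

\begin{proof}
For each ball $B$ in the construction, fix a PL homeomorphism onto a simplex which, in the case of an expansion, maps $Y\cap B$ onto a facet. Choose a subdivision of $C$ in which all these balls are subcomplexes and all these maps are linear on faces. Any subdivision of $C$ is refined by some iterated derived subdivision of $C$~\cite[Chapter~1]{Zeeman}. So for all large $m$, in a suitable realization of $\sd^{m-1}C$, each $B$ is isomorphic to a linear subdivision $D$ of a simplex.

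We now use two results of~\cite{ABconvex}. First, if a simplicial complex collapses onto a subcomplex $K'$, and $D$ is any subdivision of it, then $\sd D$ collapses onto its restriction to $|K'|$. Second, if $D$ subdivides a convex polytope, then $\sd D$ minus a top-dimensional face collapses onto $\sd\partial D$. Hence in $\sd^mC$ each expansion contributes no critical face, and each $i$-cell contributes one critical $i$-face.
\end{proof}

\begin{lemma}\label{lem:free}
Let $A\subsetneq S^3$ be a nonempty compact $3$-manifold such that every component of $S^3\setminus A$ has free fundamental group. Then some $3$-ball $\Delta\subset S^3$ contains $A$ in its interior and is built from $A$ with $\rb_{i-1}(A)$ $i$-cells.
\end{lemma}

\begin{proof}
Let $Q$ be the closure of a component of $S^3\setminus A$. Its prime summands embed in $S^3$, have nonempty boundary, and have free fundamental groups. So they are balls or handlebodies~\cite[Theorem~5.2]{Hempel}. Say there are $b$ of them, of total genus $g$. Starting from a collar of $\partial Q$, add $g$ two-handles along meridian discs. What is left of $Q$ is a $3$-sphere with $b$ holes. Adding $b-1$ one-handles joins the holes and leaves a ball, which we add as a three-handle. Do this for every $Q$, but omit one three-handle in total. The result is a ball $\Delta$.

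Suppose $A$ has $a$ components and $S^3\setminus A$ has $q$. Every closed surface separates $S^3$, so $\partial A$ has $a+q-1$ components. We have therefore used $a-1=\rb_0(A)$ one-handles. By Alexander duality, the total genus of $\partial A$ is $\beta_1(A)$, and $q-1=\beta_2(A)$. These are the numbers of two-handles and three-handles.
\end{proof}

\begin{theorem}\label{thm:manifold}
Let $C$ be a simplicial manifold in $\R^4$ that is $f$-tight for some generic $f$. Then $\sd^mC$ is perfect for all large $m$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:semi} and Lemma~\ref{lem:built}, we may assume $\dim C=4$. Let $D_j$ be the star of $v_j$ in $\sd C$. These $4$-balls cover $|C|$. Fix $j$, and put
\[\Lambda=\Lk(v_j,C),\qquad A=D_j\cap(D_1\cup\dots\cup D_{j-1}).\]
By \eqref{eq:tight} and Lemma~\ref{lem:built}, it suffices to build $D_j$ from $A$ with $\rb_{i-1}(P_j)$ $i$-cells. This is clear if $P_j$ is empty, so assume it is not.

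Identify $D_j$ with $v_j*\sd\Lambda$ in the usual way. Then $A$ is the derived neighborhood of the induced subcomplex $P_j$ in $\Lambda$. So $A$ is a $3$-manifold in the sphere $\partial D_j$, and it collapses onto $P_j$. The polyhedron $\Lambda^-=\Lambda\cap\{f\le f(v_j)\}$ also collapses onto $P_j$. By uniqueness of regular neighborhoods, $A$ and $\Lambda^-$ have homotopy equivalent complements in $\partial D_j$.

Radial projection from $v_j$ embeds $\Lambda$ in the sphere $S^3$ of directions at $v_j$. If $v_j$ is interior, this is a homeomorphism $\partial D_j\to S^3$. If $v_j$ is on the boundary, then $\partial D_j=\Lambda\cup(v_j*\partial\Lambda)$. In this case the closure of $S^3\setminus\Lambda$ is a ball by Alexander's theorem, so the embedding extends to a homeomorphism $\partial D_j\to S^3$. Under this homeomorphism, the complement of $\Lambda^-$ becomes
\[(S^3\setminus\Lambda)\ \cup\ \{\text{directions in which $f$ increases}\}.\]
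The first set is empty or an open ball, and the second is an open hemisphere. By van Kampen's theorem, each component of their union has free fundamental group.

So Lemma~\ref{lem:free} builds a $3$-ball $\Delta\subset\partial D_j$ from $A$ with $\rb_{i-1}(P_j)$ $i$-cells. One more expansion leads from $\Delta$ to $D_j$.
\end{proof}

In general, a lower link need not sit in $S^3$ as Lemma~\ref{lem:free} requires. We use the cube to hold a better placed copy of it. The idea of collapsing a product with a cube onto a mapping cylinder is familiar from work on Zeeman's conjecture; compare Dierker~\cite{Dierker} and Cohen~\cite{Cohen}.

\begin{theorem}[Fox~\cite{Fox}]\label{thm:Fox}
Every compact connected $3$-manifold in $S^3$ can be re-embedded in $S^3$ so that the closure of its complement is a disjoint union of handlebodies.
\end{theorem}

\begin{lemma}\label{lem:cone}
If a simplicial complex $P$ PL embeds in $S^3$, then $(v*P)\times I^3$ is built from $P\times I^3$ with $\rb_{i-1}(P)$ $i$-cells.
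\end{lemma}

\begin{proof}
Write $D=I^3$. If $P$ is empty or all of $S^3$, then $(v*P)\times D$ is a single handle, of index $0$ or $4$. Assume otherwise.

\emph{Step 1: A copy of $P$ in the cube.} Let $A$ be a regular neighborhood of $P$ in $S^3$. Re-embed each component of $A$ as in Theorem~\ref{thm:Fox}, and place the results in disjoint balls. Lemma~\ref{lem:free} now applies. Identifying $\Delta$ with $D$, we get a copy $P'$ of $P$ in the interior of $D$, such that $D$ is built from $P'$ with $\rb_{i-1}(P)$ $i$-cells. After subdividing $P$, we may assume that $P'$ is a subcomplex of a triangulation of $D$, and that $P\to P'$, $\sigma\mapsto\sigma'$, is a simplicial isomorphism.

\emph{Step 2: From the product to a join.} Let $t\colon v*P\to[0,1]$ be the barycentric coordinate of $v$. The set
\[J=\{(x,y)\in(v*P)\times D:\ \|y\|_\infty\le t(x)\}\]
is the join of $P\times\{0\}$ and $\{v\}\times D$, and we write it as $P*D$. For nonempty faces $\sigma$ of $P$ and $F$ of the cubical boundary of $D$, consider the convex polytope
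\[\{(x,sy):\ x\in v*\sigma,\ y\in F,\ t(x)\le s\le1\}.\]
One of its facets is $(v*\sigma)\times F$. Each of the others lies in $J$, lies in $P\times D$, or is a polytope of the same kind. Collapse these polytopes through the facets $(v*\sigma)\times F$, in order of decreasing dimension. This gives $(v*P)\times D\searrow(P\times D)\cup J$.

\emph{Step 3: From the join to a cylinder.} Order the vertices of $P$, and those of $P'$ accordingly. For a nonempty $\sigma\in P$, let $D_\sigma$ consist of the faces $\tau$ with $\sigma'\cup\tau\in P'$ and with all vertices $\ge\max\sigma'$. This is a cone in the interior of $D$. Its regular neighborhood is a ball, so $D\searrow D_\sigma$ by the annulus theorem. Joining this collapse with $\sigma$ gives
\[\sigma*D\ \searrow\ (\partial\sigma*D)\cup(\sigma*D_\sigma).\]
Since $D_\sigma$ shrinks as $\sigma$ grows, these collapses can be performed in $J$ in order of decreasing dimension of $\sigma$. They leave $D\cup Z$, where $Z=\bigcup_\sigma\sigma*D_\sigma$. But $Z$ is the standard triangulation of $P\times[0,1]$, with ends $P$ and $P'=Z\cap D$.

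Now start from $P\times D$. Add $Z$ by expansions, attach $D$ along $P'$ as in Step~1, and reverse the collapses of Steps 3 and 2.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $C$ be a simplicial complex in $\R^4$, or a simplicial $4$-manifold in $\R^k$. If $C$ is $f$-tight for some generic $f$, then $\sd^m(C\times I^3)$ is perfect for all large $m$.
\end{theorem}

\begin{proof}
In both cases every lower link PL embeds in $S^3$. Moreover $C_j=C_{j-1}\cup(v_j*P_j)$, and the two parts meet in $P_j$. By Lemma~\ref{lem:cone}, $C_j\times I^3$ is built from $C_{j-1}\times I^3$ with $\rb_{i-1}(P_j)$ $i$-cells. We conclude by \eqref{eq:tight} and Lemma~\ref{lem:built}.
\end{proof}

\begin{corollary}
Every tight complex in $\R^4$, and every tight $4$-manifold, is homotopy equivalent to a CW complex with exactly $\beta_i$ cells of each dimension $i$. In particular, its fundamental group has a presentation with $\beta_1$ generators and $\beta_2$ relators.
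\end{corollary}

\section{Tight complexes without perfect discrete Morse functions}
Here we show that the cube in Theorem~\ref{thm:stable} cannot be omitted for complexes in $\R^4$ ({\bf Theorem~\ref{thm:R4}}), and cannot be traded for a bounded number of subdivisions for $4$-manifolds ({\bf Theorem~\ref{thm:knots}}).

The natural first attempt is to suspend a $2$-complex without free edges, such as Bing's house, as in~\cite[Section~4]{ABtight}. Missing tightness in degrees $0$ and $1$ can be repaired by adding faces of dimension at most two. The obstacle is in degree $2$, and it comes from convex corners, which we shall perforate.

For $p\in\R^3$, let $S_p$ be a sufficiently small sphere around $p$. A \emph{pocket} of a $2$-dimensional polyhedron $Y$ at $p$ is a component of $S_p\setminus Y$ whose closure lies in an open hemisphere.

\begin{lemma}\label{lem:pockets}
There are pure $2$-dimensional polyhedra $Y_1,Y_2$ and a pure $3$-dimensional polyhedron $X$ in $\R^3$, all nonempty and compact, such that for $\{i,j\}=\{1,2\}$:
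\begin{compactenum}[\rm (1)]
\item $Y_i$ has no free edge, and $\R^3\setminus Y_i$ is connected;
\item $\partial X\subset Y_1\cup Y_2\subset X$;
\item at every point $p$, each pocket of $Y_i$ contains a nonempty open set that is disjoint from $X$ and from the pockets of $Y_j$ at $p$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $U$ be the solid torus formed by the box $[0,5]\times[0,3]\times[0,3]$ and the handle
\[\Big(\big([1,4]\times[3,5]\big)\setminus\big((2,3)\times[3,4)\big)\Big)\times[1,2].\]
The two ends of the handle continue through the box as the tubes
\[T_1=[1,2]\times[0,3]\times[1,2],\qquad T_2=[3,4]\times[0,3]\times[1,2].\]
Form $Y_i^0$ from $\partial U$ by adding the four long sides of $T_i$ and removing the interior of the square $T_i\cap\{x_2=0\}$. (This is the usual glass model of the Klein bottle.) Three sheets meet along the boundary of the square $T_i\cap\{x_2=3\}$, and elsewhere $Y_i^0$ is a surface without boundary. The exterior of $U$ communicates with $T_i$, then with the handle, and then with the rest of the box. So $Y_1^0,Y_2^0,U$ satisfy (1) and (2).

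At any point $p$, each component of $S_p\setminus Y_i^0$ is a union of octants, and it is a pocket only if it is a single octant. By inspection, this happens only at the twelve convex corners of $U$: eight on the box and four on the handle. Near these corners both $Y^0_i$ agree with $\partial U$.

At each such corner $q$, let $q*t$ be a small tetrahedron cut off from $U$ by a triangle $t$. Choose two thin triangles $g_1,g_2\subset t$ as follows. The triangle $g_i$ meets $\partial t$ exactly in its own base, which lies in the interior of the $i$-th side of $t$. Moreover, $g_1$ and $g_2$ cross like the strokes of a letter X, so that $g_i\setminus g_j$ has two components. Let $p_i$ be the tip of $g_i$, and let $g_i'$ be the closure of the component containing $p_i$.

The tetrahedron $q*g_i$ has one facet in $\partial U$. Replace this facet, in $Y_i^0$, by the other three facets of $q*g_i$. Doing so at all twelve corners defines $Y_i$. Let $X$ be $U$ minus the interiors of all tetrahedra $q*g_1'$ and $q*g_2'$.

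Since $Y_i$ is ambient isotopic to $Y_i^0$, (1) holds. The parts of $\partial U$ omitted from $Y_1$ and from $Y_2$ are disjoint, and each facet of $q*g_i'$ lies in one of the added facets. Also, no added facet enters the interior of $q*g_1'$ or $q*g_2'$. This gives (2).

For (3), we need only look at the modified region, where $Y_i$ is a surface. There is no pocket at a point interior to a segment contained in this surface. This applies in particular to the two base vertices of $g_i$, because $\partial t\subset Y_i$. So only $p_i$ and $q$ remain.
\begin{compactitem}[ --- ]
\item At $p_i$, the only pocket of $Y_i$ points into the interior of $q*g_i'$, so it misses $X$. And $Y_j$ has no pocket there, since $p_i\notin Y_j$.
\item At $q$, identify directions into $U$ with points of $t$. The only pocket of $Y_i$ is the interior of $t\setminus g_i$. It contains the interior of $g_j'$, which misses both $X$ and the pocket of $Y_j$. \qedhere
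\end{compactitem}
\end{proof}

\begin{theorem}\label{thm:R4}
There is a tight simplicial $3$-complex $C\subset\R^4$ with $\beta_3(C)=0$, such that every discrete Morse function on every subdivision of $C$ has a critical $3$-face.
\end{theorem}

\begin{proof}
Triangulate a large cube around the origin of $\R^3$ so that $X,Y_1,Y_2$ are subcomplexes. Let $T$ be its suspension with apices $a_1,a_2=(0,0,0,\pm1)$. This is a convex complex. Let $C$ be the union of the $2$-skeleton of $T$ with
\[Y=(a_1*Y_1)\cup X\cup(a_2*Y_2).\]

Fix a generic $f$. We claim that no lower link in $C$ contains a nonzero $2$-cycle $z$. At $a_i$ this holds because $H_2(Y_i)=0$, by (1) and Alexander duality. At a vertex $p\in\R^3$, write
\[z=a_1*z_1+w+a_2*z_2,\]
where $z_i$ is a $1$-chain in $S_p\cap Y_i$ and $w$ is a $2$-chain in $S_p\cap X$. Then $\partial z_i=0$ and $\partial w=z_1+z_2$. All these chains lie in the open hemisphere $\{f<f(p)\}$ of $S_p$. In this hemisphere $z_i$ bounds a unique chain $R_i$, which is a sum of pockets of $Y_i$. By uniqueness, $w=R_1+R_2$. If some pocket occurred in $R_1$ or $R_2$, then by (3) the support of $w$ would leave $X$. So $R_1=R_2=0$ and $z=0$, as claimed.

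Hence $H_3(C_j,C_{j-1})=0$ for all $j$. It follows that all $H_3(C_j)$ vanish and that all maps $H_2(C_{j-1})\to H_2(C_j)$ are injective. Moreover, $C_j$ has the same $2$-skeleton as the corresponding subcomplex of $T$, which is contractible by convexity. So $C_j$ is connected and $H_1(C_j)=0$. Thus $C$ is tight and $\beta_3(C)=0$.

By (1) and (2), every triangle of $Y$ lies in at least two tetrahedra. This remains true in any subdivision. So a $3$-face of maximal Morse value cannot be matched with one of its facets, and it is critical.
\end{proof}

Our remaining examples come from one construction. Let $\Pi$ be a polytope combinatorially equivalent to a product of segments and polygons with an even number of sides. Assign one color to each segment, and two alternating colors to the sides of each polygon, all colors being distinct. Every vertex of $\Pi$ then lies on one edge of each color, and every $k$-face has $k$ colors. If $K$ is a simplicial complex whose vertices are the colors, let $\Pi_K$ consist of the faces of $\Pi$ whose color set is in $K\cup\{\emptyset\}$. All vertex links of $\Pi_K$ are isomorphic to $K$. So if $K$ is a PL $(d-1)$-sphere, $\Pi_K$ is a closed connected $d$-manifold. Simplicial examples are obtained by passing to $\sd\Pi_K$.

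When $\Pi$ is the standard cube, $\Pi_K$ is the power complex $2^K$, whose tightness is known~\cite[3.24]{Kuehnel}. The formula below is a case of Davis's formula for reflection groups~\cite{Davis}. We include a proof because we need it also with local coefficients.

\begin{lemma}\label{lem:power}
Over any field, $\Pi_K$ is tight, and
\[\beta_i(\Pi_K)=\sum_W h_W\,\rb_{i-1}(K[W]).\]
Here $W$ ranges over all sets of colors, and $h_W$ is the product of the numbers $N-1$ over those $2N$-gon factors that have exactly one color in $W$. For a cube, $h_W=1$.
\end{lemma}

\begin{proof}
Fix a generic $f$. For a vertex $x$ of $\Pi$, let $W(x)$ be the set of colors of the descending edges at $x$. Let $F(x)$ be the face that they span, so that $x$ is its top vertex. For each color set $\sigma$, the faces with color set $\sigma$ correspond, via their top vertices, to the $x$ with $\sigma\subset W(x)$. By inclusion--exclusion, the number of $x$ with $W(x)=W$ depends only on the combinatorial type of $\Pi$. Counting in an actual product shows that it equals $h_W$.

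The graph of $\Pi$ is bipartite, so we can give its vertices alternating signs. Orient each vertex by its sign, and each other face by its edges at a positive vertex, listed in a fixed order of the colors. Let $V_\sigma$ be the space of functions on the vertices of $\Pi$ that are constant on every face with color set $\sigma$. Identify such a face $F$ with $\sigma\otimes\mathbf 1_F$. The chain complex of $\Pi_K$ becomes $\bigoplus_\sigma\sigma\otimes V_\sigma$, with differential $\sigma\otimes g\mapsto-\partial\sigma\otimes g$.

The functions $\mathbf 1_{F(x)}$ are linearly independent, by triangularity. Those with $\sigma\subset W(x)$ lie in $V_\sigma$, and by the count above they form a basis of it. So the chain complex is the direct sum, over all $x$, of the augmented chain complexes of $K[W(x)]$, shifted by one. This proves the formula. Since $K[W(x)]$ is the lower link of $x$, it also proves \eqref{eq:tight}.
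\end{proof}

To keep $\beta_1(\Pi_K)$ small we need spheres with many edges. The next lemma is a relative, and weaker, variant of Walkup's construction of neighborly triangulations~\cite{Walkup}.

\begin{lemma}\label{lem:hubs}
Let $Z$ be a subcomplex of dimension $\le2$ of a triangulated $S^3$, with connected complement. Then $S^3$ has a triangulation $K$ that contains $Z$, unsubdivided, and whose graph contains a spanning complete bipartite graph with equal parts.
\end{lemma}

\begin{proof}
Perform two derived subdivisions relative to $Z$. Now $Z$ is an induced subcomplex, so the other vertices span a connected graph, and each vertex of $Z$ has a neighbor outside $Z$. Also, some tetrahedron is disjoint from $Z$. Removing it gives a ball $B\supset Z$ with two properties:
\begin{compactenum}[(i)]
\item $\partial B$ contains no edge of $Z$;
\item from each interior vertex, some edge path leads to $\partial B$ and avoids the vertices of $Z$ after its starting point.
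\end{compactenum}

If $B$ has interior vertices, then by (ii) some interior vertex $w$ is adjacent to a boundary vertex $a\notin Z$. Stellarly subdivide each edge $ax$ with $x\ne w$, by a new vertex $a_x$. The link of $a$ is now a disc that meets $\partial B$ only in its boundary, so deleting $a$ leaves a ball containing $Z$. The boundary of this ball contains $w$ and all new vertices, so the number of interior vertices has dropped. Each new boundary edge contains a new vertex, so (i) persists. So does (ii): A path that reached $a$ from $x$ can now end at $a_x$, or at $w$ if $x=w$.

Repeating this, we may assume that $B$ has no interior vertices. Stellarly subdivide all boundary triangles, and then all original boundary edges. By (i) this does not affect $Z$. Now $\partial B$ is a barycentric subdivision, so each of its $3$-cycles bounds a triangle. By Whitney's theorem~\cite{Whitney}, a triangulated $2$-sphere with this property has a Hamiltonian cycle $\gamma$. Let $r$ be its length, and let $D_1,D_2$ be the discs it bounds in $\partial B$. Take a path $u_1\cdots u_r$ on new vertices, and triangulate the ball complementary to $B$ as
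\[(u_1*D_1)\ \cup\ \big((u_1\cdots u_r)*\gamma\big)\ \cup\ (u_r*D_2).\]
Each of the $r$ new vertices is adjacent to each of the $r$ vertices of $B$.
\end{proof}

Complicated knots with few edges are a classical obstruction to collapsibility~\cite{BING,GOO,BZ}. Inside $2^K$ such a knot is repeated exponentially often, so we need its complexity to be visible in an \emph{average} induced subcomplex of $K$.

\begin{theorem}\label{thm:knots}
For every $m\ge0$ there is a tight closed simplicial $4$-manifold $M$ such that $\sd^mM$ is not perfect.
\end{theorem}

\begin{proof}
\emph{Step 1: A Morse inequality.} Let $L$ be a subcomplex of a complex $C$, and let $\rho$ be a local system of one-dimensional $\Z_3$-vector spaces on $|C|\setminus|L|$. The faces outside $L$ generate a cellular chain complex with coefficients in $\rho$. Its homology $H_*(C,L;\rho)$ is the Borel--Moore homology of $|C|\setminus|L|$, so it is invariant under subdivision. The incidence number of two generators is nonzero exactly when one is a facet of the other.

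Given a discrete Morse function on $C$, the matched pairs outside $L$ therefore index triangular submatrices, with nonzero diagonal, of the boundary maps. So $\dim H_3(C,L;\rho)$ is at most the number of $3$-faces that are critical or matched into $L$. For a simplicial $L$ of dimension two,
\begin{equation}\label{eq:morse}
c_3\ \ge\ \dim H_3(C,L;\rho)-\#\{\text{triangles of }L\}.
\end{equation}

\emph{Step 2: The $3$-sphere.} Let $E$ be a box of unit cubes, minus a trefoil-knotted tunnel of cubes running from the center of the top to the center of the bottom. Then $E$ is a trefoil exterior, whose top and bottom are meridional annuli. Fix a $2$-complex onto which $\sd E$ collapses, and let $s$ be its number of vertices.

Stack $2t$ copies of $E$ to form $E'$, and place a solid layer of cubes underneath. This gives a ball, as in Furch's construction~\cite{Furch}. Subdivide it barycentrically, and cone off its boundary from a vertex $u$. Let $\kappa$ be the $4$-edge cycle formed by $u$ and the vertical axis of the cube that closes the tunnel. Then $E'$ is an exterior of the knot $\kappa$. Let $\rho$ be the local system on $S^3\setminus\kappa$ on which a meridian acts by $-1$.

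The Alexander polynomial $\tau^2-\tau+1$ of the trefoil vanishes modulo $3$ at $\tau=-1$. Hence $H_1(E;\rho)=\Z_3$. Since $H_0(E;\rho)=0$ and $\chi(E)=0$, also $H_2(E;\rho)=\Z_3$. The meridional annuli and the torus $\partial E'$ have trivial homology with coefficients in $\rho$. By Mayer--Vietoris, it follows that
\[H_2(S^3,\kappa;\rho)\cong H_2(E',\partial E';\rho)\cong H_2(E';\rho)\]
is the direct sum of the groups $H_2(E;\rho)$ of the blocks. Using every second block, we find disjoint $2$-complexes $Z_1,\dots,Z_t$, with $s$ vertices each, that carry linearly independent classes of $H_2(S^3,\kappa;\rho)$.

The disjoint union $Z=\kappa\cup Z_1\cup\dots\cup Z_t$ has $H_2(Z;\Z_2)=0$, so its complement is connected. Let $K\supset Z$ be the sphere given by Lemma~\ref{lem:hubs}, with $n=2r$ vertices.

\emph{Step 3: The $4$-manifold.} Let $\Pi=I^n$ and $M=\sd\Pi_K$. By Lemma~\ref{lem:power}, $M$ is tight. The complex $K[W]$ is connected whenever $W$ meets both parts of the bipartite graph. So by Poincar\'e duality,
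\[\beta_3(M)=\beta_1(M)=\sum_W\rb_0(K[W])\le 2r\,2^r\le2^n.\]

Let $L\subset\Pi_K$ consist of the faces with color set in $\kappa\cup\{\emptyset\}$. It has $4\cdot2^{n-2}$ squares, and hence $8\cdot6^m\cdot2^n$ triangles in $\sd^mM$. Send each point $x$ of $|\Pi_K|\setminus|L|$ to the point of $|K|\setminus|\kappa|$ with barycentric coordinates proportional to the numbers $1-|x_i|$. This maps each open face onto the open simplex given by its color set. Pull $\rho$ back along this map. The chain complex of $(\Pi_K,L)$ is then $\bigoplus\sigma\otimes V_\sigma$, summed over the nonempty $\sigma\in K\setminus\kappa$, with the $\rho$-twisted boundary acting on the first factor. The basis in the proof of Lemma~\ref{lem:power} splits it as before, so
\[H_3(\Pi_K,L;\rho)\cong\bigoplus_W H_2(K[W],\kappa[W];\rho).\]
The summand of $W$ has dimension at least the number of $Z_i$ contained in $K[W]$. Each $Z_i$ is contained in $2^{n-s}$ of these complexes. By \eqref{eq:morse}, every discrete Morse function on $\sd^mM$ satisfies
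\[c_3\ge2^n\,(2^{-s}t-8\cdot6^m).\]
As $s$ does not depend on $t$, this exceeds $2^n\ge\beta_3(M)$ when $t$ is large.
\end{proof}

\section{Higher dimensions and open problems}\label{sec:high}
One dimension further, torsion becomes an obstruction. If $C$ is homotopy equivalent to a perfect complex, then it has a CW model with $\beta_i(C;\Z_2)$ cells of dimension $i$. Hence
\begin{equation}\label{eq:torsion}
\beta_i(C;\Z_3)\le\beta_i(C;\Z_2)\qquad\text{for all }i.
\end{equation}
It is well known that spaces such as $2^K$ inherit torsion from $K$; compare Bosio--Meersseman~\cite{BM}. We need to achieve this in low dimension, and without letting $2$-torsion mask the $3$-torsion. The first example uses the projected deformed cubes of Joswig--Ziegler~\cite{JZ}, in the form given by Sanyal--Ziegler~\cite{SZ}.

\begin{theorem}\label{thm:R5}
Some tight $3$-complex in $\R^5$ is not homotopy equivalent to any perfect complex.
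\end{theorem}

\begin{proof}
Move a tripod once around a circle in $\R^3$ while turning it by $120^\circ$. Let $K_0\subset\R^3$ be a linearly embedded simplicial model of the $2$-complex it sweeps out. The three tips sweep out a single closed curve $\gamma$. Let $K$ be the abstract complex obtained from $K_0$ by coning off $\gamma$. Then $H_2(K;\Z_2)=0$ and $H_2(K;\Z_3)\ne0$. By Lemma~\ref{lem:power}, for any combinatorial cube $\Pi$ of the right dimension, $\Pi_K$ is tight and violates \eqref{eq:torsion} for $i=3$. Halfspaces pull back to halfspaces under linear maps. So it suffices to choose $\Pi$ such that some linear map to $\R^5$ is injective on $\Pi_K$.

Let $w_1,\dots,w_n$ be the vertices of $K_0$, the last four affinely independent, and put $r=n-4$. For each $u=(u_0,\dots,u_{r-1})\in\R^r$ there is a unique affine dependence $(\ell_1(u),\dots,\ell_n(u))$ of the $w_i$ with $\ell_i(u)=u_{i-1}$ for $i\le r$. View the $\ell_i$ as linear functions of the first $r$ coordinates of $x=(x_0,\dots,x_n)$. For $\varepsilon>0$, define $\Pi\subset\R^{n+1}$ by
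\[|x_0|\le1,\qquad \varepsilon|x_i|+\ell_i(x)\le b_i\quad(1\le i\le n).\]
Since $\ell_i$ involves only $x_0,\dots,x_{i-1}$, this is a combinatorial cube if the $b_i$ are successively chosen large enough. Let direction $0$ correspond to the cone point of $K$, and direction $i$ to $w_i$. We claim that for small $\varepsilon$, the projection to the last five coordinates is injective on $\Pi_K$.

Suppose $x,y\in\Pi_K$ and $y-x=(u,0)$ with $u\ne0$. There are faces $\sigma,\tau$ of $K_0$, possibly empty, such that the $i$-th inequality is an equality at $x$ for $w_i\notin\sigma$, and at $y$ for $w_i\notin\tau$. Subtracting, we get
\[\ell_i(u)\le\varepsilon\|u\|\quad(w_i\notin\sigma),\qquad \ell_i(u)\ge-\varepsilon\|u\|\quad(w_i\notin\tau).\]
If this happens for arbitrarily small $\varepsilon$, normalize $u$ and pass to a convergent subsequence with $\sigma,\tau$ fixed. The limit is a nonzero affine dependence whose positive part is supported on $\sigma$ and whose negative part is supported on $\tau$. Then two vertex-disjoint faces of $K_0$ intersect, a contradiction.
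\end{proof}

For manifolds we use large polygons, which concentrate the weights $h_W$ on selected sets $W$. Given some disjoint pairs of vertices of $K$, call a vertex set $W$ \emph{balanced} if it contains exactly one vertex of each pair.

\begin{lemma}\label{lem:sphere}
There are a PL $4$-sphere $K$ and $13$ disjoint pairs of its vertices such that $H_*(K[W];\Z)$ has $2$-torsion for no balanced $W$, and has $3$-torsion for some balanced $W$.
\end{lemma}

\begin{proof}
Triangulate the torus on the vertex set $\Z_3\times\Z_6$, with edge directions $(1,0)$, $(0,1)$ and $(1,1)$. Let $\Gamma_i$ be the hexagon on $\{i\}\times\Z_6$, and let $A_i$ be the annulus between $\Gamma_i$ and $\Gamma_{i+1}$. With new vertices $v_0,v_1,v_2$, the union of the complexes $v_i*A_i$ and $v_{i-1}v_i*\Gamma_i$ is a solid torus. Complete it to a $3$-sphere by a second solid torus, built in the same way with the two factors exchanged. Suspend this sphere with apices $a,b$. Then stellarly subdivide the edges $bv_0,bv_1,bv_2$, in this order, by new vertices $v_0',v_1',v_2'$. This is $K$. The pairs are $\{a,b\}$, the three pairs $\{v_i,v_i'\}$, and the nine pairs of opposite vertices of the hexagons.

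Let $W$ be balanced. Its complement is balanced too, and yields the same torsion by Alexander duality. So assume $b\in W$ and $a\notin W$. Each $\Gamma_i[W]$ is a path or consists of three isolated points. In the latter case we call $\Gamma_i$ \emph{alternating}. One checks directly that:
\begin{compactitem}[ --- ]
\item if both ends of $A_i$ alternate, $A_i[W]$ consists of three disjoint edges joining them;
\item if exactly one end alternates, $A_i[W]$ consists of a contractible complex and one isolated point of that end;
\item if neither end alternates, $A_i[W]$ is contractible.
\end{compactitem}

We compute the homology of $K[W]$ relative to the star of $b$. The faces outside this star are those containing some $v_i$, and they are of two kinds. First, for each $v_i\in W$ there are the faces $v_i*\tau$ with $\tau\in A_i[W]\cup\{\emptyset\}$. Second, write $\{i-1,i\}=\{p,q\}$ with $0\le p<q\le2$. If $v_q\in W$, there are the faces $yv_q*\tau$ with $\tau\in\Gamma_i[W]\cup\{\emptyset\}$, where $y$ is the member of $\{v_p,v_p'\}$ in $W$. The faces of the first kind span a subcomplex of the relative chain complex. By the long exact sequence, $\tilde H_*(K[W];\Z)$ consists of the kernel, in degree $2$, and the cokernel, in degree $1$, of a map
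\[\varphi\colon\bigoplus_{i\in J}\tilde H_0(\Gamma_i[W];\Z)\longrightarrow\bigoplus_{i:\,v_i\in W}\tilde H_0(A_i[W];\Z).\]
Here $J\subset\Z_3$, and the components of $\varphi$ are induced, up to sign, by the inclusions of the hexagons in the adjacent annuli. The kernel is free, so only the cokernel matters.

Put $\Lambda=\{x\in\Z^3:x_1+x_2+x_3=0\}$. Each nonzero source summand is $\Lambda$. Each nonzero target summand is either $\Lambda$ or $\Z$. In the first case, the adjacent sources map to it by coordinate permutations, up to sign. In the second case at most one source maps to it, by a coordinate function, up to sign. Whenever a target $\Lambda$ has two distinct sources, cancel it against one of them. This merges the two sources and preserves the cokernel.

Suppose all three $v_i$ are in $W$ and all hexagons alternate. Then we end with $1-\theta\colon\Lambda\to\Lambda$, where $\theta$ is the rotation of the three points of $\Gamma_0[W]$ obtained by following the edges once around the torus. The cokernel is $\Z^2$ if $\theta=1$, and $\Z_3$ otherwise. The latter case occurs if $W$ contains the even vertices of $\Gamma_0$ and $\Gamma_2$ and the odd vertices of $\Gamma_1$.

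In all other cases we end with a direct sum of zero maps and of maps from a single $\Lambda$ to at most two targets. Such a map has free cokernel. Indeed, it is split injective if one target is $\Lambda$, and two coordinate functions on $\Lambda$ either coincide or form a basis of the dual lattice.
\end{proof}

\begin{theorem}\label{thm:five}
For each $d\ge5$, some tight closed $d$-manifold is not homotopy equivalent to any perfect complex.
\end{theorem}

\begin{proof}
Take $K$ from Lemma~\ref{lem:sphere}. Let $\Pi$ be the product of one $2N$-gon for each of the $13$ pairs and one segment for each remaining vertex. By Lemma~\ref{lem:power}, $\Pi_K$ is a tight closed $5$-manifold, and
\[\sum_i\big(\beta_i(\Pi_K;\Z_3)-\beta_i(\Pi_K;\Z_2)\big)=\sum_Wh_W\sum_i\big(\rb_i(K[W];\Z_3)-\rb_i(K[W];\Z_2)\big).\]
We have $h_W=(N-1)^{13}$ for balanced $W$, and $h_W\le(N-1)^{12}$ otherwise. By universal coefficients, the inner sum is nonnegative for every balanced $W$ and positive for some. So for large $N$ the total is positive, which violates \eqref{eq:torsion}.

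For $d>5$, repeatedly suspend $K$ and multiply $\Pi$ by a square. Each step multiplies $\Pi_K$ by a circle, and so doubles the total Betti number over every field.
\end{proof}

We close with three problems in dimension four that our methods leave open.

\begin{question}
Does every tight $4$-manifold have a perfect subdivision?
\end{question}

By the proof of Theorem~\ref{thm:manifold}, it would suffice to build the $4$-ball from an arbitrary compact $3$-manifold $A$ in its boundary with $\rb_{i-1}(A)$ $i$-cells. By Theorem~\ref{thm:knots}, the number of subdivisions cannot be bounded in general.

\begin{question}
Is there an $m$ such that $\sd^mC$ is perfect for all tight manifolds $C\subset\R^4$?
\end{question}

For convex $C$ one can take $m=1$~\cite{ABconvex}. The value $m=0$ would imply the $4$-dimensional case of Lickorish's conjecture that linear subdivisions of a simplex are collapsible, which to our knowledge is still open.

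\begin{question}
What is the least $q$ such that $C\times I^q$ has a perfect subdivision for every tight complex $C\subset\R^4$?
\end{question}

Theorems~\ref{thm:stable} and~\ref{thm:R4} show that $1\le q\le3$.

\begin{thebibliography}{99}
\small\itemsep=-0.5mm

\bibitem{ABtight}
{\sc K.~Adiprasito and B.~Benedetti}, Tight complexes in 3-space admit perfect discrete Morse functions. Europ. J. Combin. 45 (2015), 71--84. Numbering refers to the 2012 preprint, \url{arXiv:1202.3390}.

\bibitem{ABproducts}
{\sc K.~Adiprasito and B.~Benedetti}, Subdivisions, shellability, and collapsibility of products. Combinatorica 37 (2017), 1--30.

\bibitem{ABconvex}
{\sc K.~Adiprasito and B.~Benedetti}, Barycentric subdivisions of convex complexes are collapsible. Discrete Comput. Geom. 64 (2020), 608--626.

\bibitem{BZ}
{\sc B.~Benedetti and G.~M.~Ziegler}, On locally constructible spheres and balls. Acta Math. 206 (2011), 205--243.

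\bibitem{BING}
{\sc R.~H.~Bing}, Some aspects of the topology of 3-manifolds related to the Poincar\'e conjecture. In Lectures on Modern Mathematics, vol.~II, Wiley, 1964, 93--128.

\bibitem{BM}
{\sc F.~Bosio and L.~Meersseman}, Real quadrics in $\mathbb C^n$, complex manifolds and convex polytopes. Acta Math. 197 (2006), 53--127.

\bibitem{CHIL}
{\sc D.~R.~J.~Chillingworth}, Collapsing three-dimensional convex polyhedra. Proc. Camb. Phil. Soc. 63 (1967), 353--357. Correction in 88 (1980), 307--310.

\bibitem{Cohen}
{\sc M.~M.~Cohen}, Dimension estimates in collapsing $X\times I^q$. Topology 14 (1975), 253--256.

\bibitem{Davis}
{\sc M.~W.~Davis}, The homology of a space on which a reflection group acts. Duke Math. J. 55 (1987), 97--104.

\bibitem{Dierker}
{\sc P.~Dierker}, Note on collapsing $K\times I$ where $K$ is a contractible polyhedron. Proc. Amer. Math. Soc. 19 (1968), 425--428.

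\bibitem{Forman}
{\sc R.~Forman}, Morse theory for cell complexes. Adv. Math. 134 (1998), 90--145.

\bibitem{Fox}
{\sc R.~H.~Fox}, On the imbedding of polyhedra in 3-space. Ann. of Math. 49 (1948), 462--470.

\bibitem{Furch}
{\sc R.~Furch}, Zur Grundlegung der kombinatorischen Topologie. Abh. Math. Sem. Univ. Hamburg 3 (1924), 69--88.

\bibitem{GOO}
{\sc R.~E.~Goodrick}, Non-simplicially collapsible triangulations of $I^n$. Proc. Camb. Phil. Soc. 64 (1968), 31--36.

\bibitem{GKR}
{\sc R.~Grunert, W.~K\"uhnel and G.~Rote}, PL Morse theory in low dimensions. Adv. Geom. 23 (2023). Preprint at \url{arXiv:1912.05054}.

\bibitem{Hempel}
{\sc J.~Hempel}, 3-Manifolds. Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Jonsson}
{\sc J.~Jonsson}, Optimal decision trees on simplicial complexes. Electron. J. Combin. 12 (2005), R3.

\bibitem{JZ}
{\sc M.~Joswig and G.~M.~Ziegler}, Neighborly cubical polytopes. Discrete Comput. Geom. 24 (2000), 325--344.

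\bibitem{Kuehnel}
{\sc W.~K\"uhnel}, Tight polyhedral submanifolds and tight triangulations. Lecture Notes in Math. 1612, Springer, 1995.

\bibitem{RS}
{\sc C.~P.~Rourke and B.~J.~Sanderson}, Introduction to piecewise-linear topology. Springer, 1972.

\bibitem{SZ}
{\sc R.~Sanyal and G.~M.~Ziegler}, Construction and analysis of projected deformed products. Discrete Comput. Geom. 43 (2010), 412--435.

\bibitem{Walkup}
{\sc D.~W.~Walkup}, The lower bound conjecture for 3- and 4-manifolds. Acta Math. 125 (1970), 75--107.

\bibitem{Whitney}
{\sc H.~Whitney}, A theorem on graphs. Ann. of Math. 32 (1931), 378--390.

\bibitem{Zeeman}
{\sc E.~C.~Zeeman}, Seminar on combinatorial topology. Institut des Hautes \'Etudes Scientifiques, 1963.

\end{thebibliography}
\end{document}
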